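# A short proof of the Shelah–Strüngmann theorem on Ext(G, ℤ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume V = L, and let ν be a singular cardinal of uncountable cofinality. We give a short proof that any cardinals ν_p ≤ 2^ν occur as the p-ranks of Ext(G, ℤ) for a torsion-free group G of size ν, with torsion-free rank 2^ν. The proof uses no prediction principle and no earlier realization theorem. It also removes the hypothesis that ν lies below the first weakly compact cardinal.

## 1. Introduction

All groups are abelian. Write $A^*=\operatorname{Hom}(A,\mathbb Z)$ and $\operatorname{Ext}A=\operatorname{Ext}(A,\mathbb Z)$. If $A$ is torsion-free, then $\operatorname{Ext}A$ is divisible. It is therefore determined by its torsion-free rank $r_0(A)$ and the ranks $r_p(A)=\dim_{\mathbb F_p}(\operatorname{Ext}A)[p]$.

**Theorem (V = L).** *Let $\nu$ be a cardinal of uncountable cofinality that is not weakly compact. For each prime $p$, let $\nu_p\le 2^\nu$ be a cardinal. Then there is a torsion-free group $G$ with*
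$$|G|=\nu,\qquad r_0(G)=2^\nu,\qquad r_p(G)=\nu_p\quad\text{for all }p.$$

**Previous results.** Sageev and Shelah [11] proved the case $\nu=\aleph_1$ from CH; see also Eklof and Huber [3]. Mekler, Rosłanowski and Shelah [8] treated regular $\nu$ below the first weakly compact cardinal. Their groups are also almost free, which we do not claim. The case of singular $\nu$ below the first weakly compact cardinal is the main theorem of Shelah and Strüngmann [12].

The argument in [12] is the only earlier one I know for the singular case. It builds a chain of groups carrying coherent systems of bases and liftings. Its main step asks the reader to modify the construction of [8], which is an induction on cardinals using a principle stronger than $\diamondsuit^+$. See also the remark in Section 5.

**What is new.** Our proof has two independent parts.

1. Under CH, any suitably closed subspace of $\mathbb Q_p^\nu$ yields a group whose $r_p$ is the codimension of that subspace modulo $p$. The group is a single pushout, obtained by attaching groups of size at most $\aleph_1$ to a free group.
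2. In $L$, an explicit formula gives such a subspace for each codimension $\rho\le\nu$.

No diamonds, squares, stationary sets or induction on cardinals are needed. Sections 2–4 prove the theorem for all singular $\nu$, which includes the full theorem of [12]. Section 5 adds the regular case. In particular, the theorem also holds above the first weakly compact cardinal.

Lemma 1 is a relative version of Chase's CH construction of a non-free group with torsion-free Ext [1]; compare [3] and [4, Ch. XII]. The idea of making each vector of a basis encode the level of $L$ where it is constructed comes from Miller's coanalytic Hamel basis [9].

**Background.** We use the following textbook facts; see [5] for the algebra and [2, 7] for the set theory. A *level* means a set $L_\gamma$ with $\gamma>\omega$ a limit ordinal.

* Ext turns direct sums into products. For each prime $q$,
$$(\operatorname{Ext}A)[q]\cong\operatorname{coker}\bigl(A^*\to\operatorname{Hom}(A,\mathbb Z/q)\bigr).\tag{1}$$
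* Countable subgroups of $\mathbb Z^\omega$ are free (Baer, Specker).
* There is a sentence whose transitive set models are exactly the levels. Each level is an initial segment of the canonical well-order $<_L$, and one formula defines $<_L$ in all levels.
* If $V=L$, then GCH holds, and for each uncountable cardinal $\nu$ the sets of hereditary size less than $\nu$ belong to $L_\nu$ (Gödel). Moreover, every countably complete ultrafilter is principal (Scott).

We write $\mathbb Z_p$ and $\mathbb Q_p$ for the $p$-adic integers and numbers. For $S\subseteq R^I$ and $X\subseteq I$, put $S|X=\{v|X:v\in S\}$.

**Definition.** A set $S\subseteq R^I$ is *closed* if it contains every $v\in R^I$ such that $v|X\in S|X$ for all countable $X\subseteq I$.

## 2. From closed subspaces to groups

**Lemma 1 (CH).** *Let $F$ be a countable free group and $E$ a subgroup of $F^*$. Let $g\in F^*$ satisfy $mg\notin E$ for all integers $m\neq0$. Then there is a group $A\supseteq F$ of size at most $\aleph_1$ such that:*

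* *$A/F$ and $\operatorname{Ext}(A/F)$ are torsion-free;*
* *every member of $E$ extends to a homomorphism $A\to\mathbb Z$, but $g$ does not.*

*Proof.* Put $B=F\oplus F'$, where $F'=\mathbb Z^{(\omega)}$. Let $\widehat B=\varprojlim B/n!B=\widehat F\oplus\widehat{F'}$, and write $y'$ for the second component of $y\in\widehat B$. Identify each $h\in B^*$ with its continuous extension $\widehat B\to\widehat{\mathbb Z}$.

If $A$ is a pure subgroup of $\widehat B$ containing $B$, then $A/B$ is torsion-free and divisible. Hence
$$A/qA=B/qB\quad\text{for all primes }q,\qquad A^*=\{h\in B^*:h(A)\subseteq\mathbb Z\}.\tag{2}$$

Call $(A,D)$ an *approximation* if:

* $A$ is a countable pure subgroup of $\widehat B$, with $B\subseteq A$ and $A\cap\widehat F=F$;
* $D\subseteq A^*$ is countable, and $d|F\in E$ for all $d\in D$;
* $D$ contains the coordinate functionals of $F'$, extended by zero on $F$.

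These coordinate functionals embed $A/F$ in $\mathbb Z^\omega$, so $A/F$ is free. There is an approximation with $A=B$, and the union of a countable increasing chain of approximations is an approximation.

We show that any approximation can be enlarged to meet any one of the following requirements.

**(a)** *Given $e\in E$: some $d\in D$ extends $e$.*

Since $A/F$ is free, $F$ is a summand of $A$. Extend $e$ to $A$ and add the result to $D$.

**(b)** *Given a prime $q$ and a homomorphism $f:B/F\to\mathbb Z/q$: some $d\in D$ vanishes on $F$ and lifts $f$.*

By (2), $f$ extends to the free group $A/F$. Lift this extension to $\mathbb Z$ and add the result to $D$.

**(c)** *Given $h\in B^*$ extending $g$: $h(A)\not\subseteq\mathbb Z$.*

Enumerate $D=\{d_n:n<\omega\}$, and let $K_n=\{z\in B:d_0(z)=\dots=d_n(z)=0\}$. By the hypothesis on $g$, the functional $h$ is not a rational combination of $d_0,\dots,d_n$. Thus $K_n\not\subseteq\ker h$. Also $K_n\not\subseteq F$, because $F'$ has infinite rank. A group is not the union of two proper subgroups, so there is $z_n\in K_n$ with $h(z_n)\ne0$ and $z_n'\ne0$.

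Choose a positive multiple $m_n$ of $n+1$ that divides neither $h(z_n)$ in $\mathbb Z$ nor $z_n'$ in $F'$. Put $k_n=\prod_{i<n}m_i$ and
$$y_J=\sum_{n\in J}k_nz_n\in\widehat B\qquad(J\subseteq\omega).$$
Each $d_i(y_J)$ is an integer, since $d_i(z_n)=0$ for $n\ge i$.

If $J_1$ and $J_2$ first differ at $n$, then $y_{J_1}-y_{J_2}\equiv\pm k_nz_n$ modulo $k_{n+1}\widehat B$. So the maps $J\mapsto h(y_J)$ and $J\mapsto y_J'$ are both injective. We can therefore choose $y=y_J$ such that $h(y)\notin\mathbb Z$ and $y'$ lies outside the countable pure closure of $\{a':a\in A\}$ in $\widehat{F'}$.

Let $A_1$ be the pure closure of $A+\mathbb Zy$ in $\widehat B$. Members of $D$ are integer-valued on $A_1$, because $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free. If $z\in A_1\cap\widehat F$, write $mz=a+ky$ with $m\neq0$ and $a\in A$. Then $a'+ky'=0$, so $k=0$ and $z\in A\cap\widehat F=F$. Thus $(A_1,D)$ is an approximation meeting (c).

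By CH there are $\aleph_1$ requirements, and a requirement once met remains met. Meet them all along a chain of length $\omega_1$, and let $A$ be the union of its groups. Then $A/F$ embeds in $\mathbb Z^\omega$, so it is torsion-free. By (b) and (2), every homomorphism $A/F\to\mathbb Z/q$ lifts to $\mathbb Z$. Hence $\operatorname{Ext}(A/F)$ is torsion-free, by (1). Every member of $E$ extends to $A$ by (a), and $g$ does not by (c) and (2). ∎

For a $\mathbb Q$-subspace $W\subseteq\mathbb Q_p^I$, let $\overline W\subseteq\mathbb F_p^I$ be the reduction of $W\cap\mathbb Z_p^I$ modulo $p$.

**Proposition 2 (CH).** *Let $I$ be infinite and let $W\subseteq\mathbb Q_p^I$ be a closed $\mathbb Q$-subspace. There is a torsion-free group $G$ of size at most $|I|^{\aleph_0}$ with*
$$r_p(G)=\dim(\mathbb F_p^I/\overline W),\qquad r_q(G)=0\quad\text{for all primes }q\ne p.$$

*Proof.* Let $F=\mathbb Z^{(I\times\omega)}$, and for $X\subseteq I$ let $F_X=\mathbb Z^{(X\times\omega)}$. Define a surjective homomorphism
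$$\pi:F^*\to\mathbb Z_p^I,\qquad \pi(g)(i)=\sum_{n<\omega}g(i,n)p^n,$$
and put $E=\pi^{-1}(W)$.

Consider all pairs $(X,g)$ where $X\subseteq I$ is countable, $g\in F_X^*$, and $mg\notin E|F_X$ for all $m\ne0$. There are at most $|I|^{\aleph_0}$ such pairs. For each, apply Lemma 1 to $F_X$, $E|F_X$ and $g$ to obtain $A_{X,g}\supseteq F_X$.

Form $G$ from $F\oplus\bigoplus A_{X,g}$ by identifying the copy of $F_X$ in each $A_{X,g}$ with its copy in $F$. This pushout gives an exact sequence
$$0\to F\to G\to H\to0,\qquad H=\bigoplus A_{X,g}/F_X.$$
So $G$ is torsion-free and has size at most $|I|^{\aleph_0}$.

Every member of $E$ extends to $G$, since its restrictions extend to all the $A_{X,g}$. Suppose that $g\in F^*\setminus E$. As $W$ is closed, there is a countable $X$ with $\pi(g)|X\notin W|X$. Since $W|X$ is a $\mathbb Q$-space, $(X,g|F_X)$ is one of our pairs. Hence $g$ does not extend to $G$.

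The image of $G^*\to F^*$ is therefore exactly $E$, and we get an exact sequence
$$0\to Y\to\operatorname{Ext}H\to\operatorname{Ext}G\to0,\qquad Y=F^*/E\cong\mathbb Z_p^I/(W\cap\mathbb Z_p^I).$$
The group $\operatorname{Ext}H=\prod\operatorname{Ext}(A_{X,g}/F_X)$ is torsion-free and divisible. The snake lemma for multiplication by $q$ thus gives $(\operatorname{Ext}G)[q]\cong Y/qY$. This is $\mathbb F_p^I/\overline W$ for $q=p$, and zero otherwise. ∎

We will recognize closed subspaces by the following criterion.

**Lemma 3.** *Let $S\subseteq\mathbb Q_p^I$ be closed. Call $X\subseteq I$ good if $X$ is countable and the set $S|X$ is linearly independent over $\mathbb Q$. If every countable subset of $I$ is contained in a good set, then the $\mathbb Q$-span of $S$ is closed.*

*Proof.* Suppose that $w|X$ lies in the span of $S|X$ for every countable $X$. For good $X$, let $n(X)$ be the number of nonzero terms in the unique expansion of $w|X$ in members of $S|X$.

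If $X\subseteq Y$ are good, the expansion on $X$ is obtained by restricting the expansion on $Y$ and collecting terms. Thus $n(X)\le n(Y)$. If equality holds, restriction matches the terms bijectively and preserves their coefficients.

Any countably many good sets lie in one good set. Hence $n(X)$ attains a maximum $n$, say at $X_0$. For every good $X\supseteq X_0$ we can now write
$$w|X=\sum_{i<n}a_iv_i^X,\qquad v_i^X\in S|X,$$
where the $a_i\in\mathbb Q$ do not depend on $X$, and $v_i^Y|X=v_i^X$ whenever $X\subseteq Y$. The functions $v_i=\bigcup_Xv_i^X$ belong to $S$, since $S$ is closed, and $w=\sum_{i<n}a_iv_i$. ∎

## 3. A closed subspace of prescribed codimension

Assume $V=L$. Fix a singular cardinal $\nu$, a prime $p$ and a cardinal $\rho\le\nu$. Represent $\mathbb F_p$ by $\{0,\dots,p-1\}$.

Let $U\subseteq\mathbb F_p^\nu$ consist of the vectors whose support is a finite subset of $\rho$. Thus $\dim U=\rho$. Put
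$$P=\bigl\{x\in\mathbb F_p^\nu:\ x\notin U+\operatorname{span}\{y\in\mathbb F_p^\nu:y<_Lx\}\bigr\}.$$
Since $<_L$ is a well-order, $P$ is linearly independent and
$$\mathbb F_p^\nu=U\oplus\operatorname{span}P.\tag{3}$$

A level containing $\nu$ and $x$ contains all finite subsets of $\rho$ and all finite sequences of $<_L$-predecessors of $x$. Linear relations are checked coordinatewise. So one formula, with parameters $\nu$ and $\rho$, expresses "$x\in P$" correctly in every such level.

Fix a cofinal map $s:\kappa\to\nu$ with $\kappa<\nu$. Expand the language of set theory by a constant $c$ and by constants $\dot a$, where $a$ ranges over $\nu$, $s$ and all bounded subsets of $\nu$. This includes all ordinals below $\nu$. By GCH there are $\nu$ sentences.

For $x\in P$, let $M_x$ be the least level containing $\nu$, $s$ and $x$ as elements. It contains all bounded subsets of $\nu$. Interpret $\dot a$ as $a$ and $c$ as $x$.

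**Lemma 4.** *Let $T$ be a set of sentences that contains each sentence or its negation. Suppose that every countable subset of $T$ holds in some $M_x$. Then $T$ is the theory of some $M_x$.*

*Proof.* By compactness, $T$ has a model. Every sentence true in all the $M_x$ belongs to $T$, since its negation cannot. In particular, $T$ says that each nonempty definable class has a $<_L$-least member. By the Tarski–Vaught test, the definable elements of a model of $T$ therefore form an elementary submodel $M$. This model has the following property.

> $(*)$ If a countable sequence of elements of $M$ satisfies countably many given formulas, then some sequence in some $M_x$ satisfies the same formulas.

Indeed, replacing the elements by their definitions turns the hypothesis into countably many sentences of $T$.

By $(*)$, $M$ has no infinite descending $\in$-sequence. It is extensional, so we may take it to be transitive.

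*Claim: $\dot a^M=a$ for every constant $\dot a$.*

Let $\alpha<\nu$ and $u\in\dot\alpha^M$. Boolean relations between subsets of $\alpha$ are recorded in $T$, so
$$\{A\subseteq\alpha:u\in\dot A^M\}$$
is an ultrafilter on $\alpha$. By $(*)$, any countably many of its members have a common point. It is therefore countably complete, and hence principal. It follows that $u=\dot\beta^M$ for some $\beta<\alpha$. Thus $\dot\alpha^M=\{\dot\beta^M:\beta<\alpha\}$, and induction gives $\dot\alpha^M=\alpha$.

For $A\subseteq\alpha<\nu$, the theory $T$ says that $\dot A\subseteq\dot\alpha$ and specifies which $\dot\beta$ belong to $\dot A$. So $\dot A^M=A$.

Finally, $T$ says that $\dot s$ is a function on $\dot\kappa$, specifies each of its values, and says that $\dot\nu$ is the union of its range. So $\dot s^M=s$ and $\dot\nu^M=\nu$. This proves the claim.

Every $M_x$, and hence $M$, satisfies the sentence

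> "The universe is a level, $c\in P$, and no set which is a level contains $\dot\nu$, $\dot s$ and $c$."

Therefore $x=c^M$ belongs to $P$, and $M=M_x$. ∎

**Proposition 5.** *There is a closed $\mathbb Q$-subspace $W\subseteq\mathbb Q_p^\nu$ with $\dim(\mathbb F_p^\nu/\overline W)=\rho$.*

*Proof.* Enumerate the sentences as $(\sigma_\alpha:\alpha<\nu)$. For $x\in P$, let $t_x(\alpha)$ be $1$ if $M_x\models\sigma_\alpha$, and $0$ otherwise. Choose $\tau\in p\mathbb Z_p\setminus\mathbb Q$. Regarding $x$ as a vector of integers, put
$$b_x=x+\tau t_x\in\mathbb Z_p^\nu,\qquad S=\{b_x:x\in P\},\qquad W=\operatorname{span}_{\mathbb Q}S.$$
Since $\tau$ is irrational, $b_x(\alpha)$ determines both $x(\alpha)$ and $t_x(\alpha)$.

*The set $S$ is closed.* Suppose that on each countable set, $v$ agrees with some member of $S$. Then $v=y+\tau t$, with $y\in\{0,\dots,p-1\}^\nu$ and $t\in\{0,1\}^\nu$. The set $\{\sigma_\alpha:t(\alpha)=1\}$ satisfies the hypotheses of Lemma 4, so $t=t_x$ for some $x\in P$.

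Given $\alpha<\nu$, let $k=x(\alpha)$ and let $\sigma_\beta$ be the sentence $c(\dot\alpha)=\dot k$. Choose $z\in P$ such that $b_z$ agrees with $v$ at $\alpha$ and $\beta$. Then $t_z(\beta)=t_x(\beta)=1$, so $y(\alpha)=z(\alpha)=k$. Thus $y=x$ and $v=b_x$.

*The space $W$ is closed.* Every countable subset of $\nu$ lies in a nonempty countable $X$ for which $\{\sigma_\alpha:\alpha\in X\}$

* is stable under negation and conjunction, and
* contains the sentence $c(\dot\alpha)=\dot k$ for all $\alpha\in X$ and $k<p$.

We check that such an $X$ is good. Suppose that $b_{x_1}|X,\dots,b_{x_n}|X$ are distinct and $\sum_ja_jb_{x_j}|X=0$, with $a_j\in\mathbb Q$. By the second property, the $t_{x_j}|X$ are distinct. By the first, for each $i$ there is $\alpha\in X$ such that $\sigma_\alpha$ is true in $M_{x_i}$ and false in the other $M_{x_j}$. At this coordinate the relation reads
$$\sum_ja_jx_j(\alpha)+\tau a_i=0.$$
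Hence $a_i=0$. So $X$ is good, and Lemma 3 applies.

*The codimension is $\rho$.* The reduction of $b_x$ modulo $p$ is $x$, and $P$ is independent over $\mathbb F_p$. So if a rational combination of distinct $b_x$ lies in $\mathbb Z_p^\nu$, its coefficients lie in $\mathbb Z_p$. Otherwise, multiplying by the least power of $p$ that puts them all in $\mathbb Z_p$ and reducing would give a nontrivial relation in $P$. Thus $\overline W=\operatorname{span}P$, which has codimension $\rho$ by (3). ∎

## 4. Proof of the theorem for singular ν

By GCH and $\operatorname{cf}\nu>\omega$, we have $\nu^{\aleph_0}=\nu$. Also, each $\nu_p$ is either at most $\nu$ or equal to $2^\nu$.

For each prime $p$ we choose a torsion-free group $G_p$ of size at most $\nu$, with $r_p(G_p)=\nu_p$ and $r_q(G_p)=0$ for all primes $q\neq p$.

* If $\nu_p\le\nu$, apply Proposition 5 with $\rho=\nu_p$, and then Proposition 2.
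* If $\nu_p=2^\nu$, take the direct sum of $\nu$ copies of the localization $\mathbb Z_{(p)}$. Then $G_p^*=0$, while $\operatorname{Hom}(G_p,\mathbb Z/q)$ is $\mathbb F_p^\nu$ for $q=p$ and zero otherwise. Apply (1).

Set
$$G=\mathbb Q^{(\nu)}\oplus\bigoplus_pG_p.$$
Then $G$ is torsion-free, $|G|=\nu$, and
$$\operatorname{Ext}G\cong(\operatorname{Ext}\mathbb Q)^\nu\times\prod_p\operatorname{Ext}G_p.$$
Since $\operatorname{Ext}\mathbb Q$ is a nonzero $\mathbb Q$-vector space, $r_p(G)=\nu_p$ for all $p$, and $r_0(G)\ge2^\nu$. A free presentation of $G$ of size $\nu$ gives $|\operatorname{Ext}G|\le2^\nu$. Hence $r_0(G)=2^\nu$. ∎

## 5. Complements

**Proof of the theorem for regular ν.** Singularity was used only to obtain $\dot\nu^M=\nu$ and $\dot s^M=s$ in Lemma 4. We obtain these equalities from a different choice of $s$. The earlier part of that proof still shows that bounded subsets of $\nu$ are interpreted correctly. In particular, $\dot\nu^M$ is an ordinal and is at least $\nu$.

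If $\nu=\mu^+$, take $s=\emptyset$. Every $M_x$, and hence $M$, satisfies "every ordinal below $\dot\nu$ injects into $\dot\mu$". Thus $\dot\nu^M=\nu$.

Otherwise $\nu$ is inaccessible and not weakly compact, and we use the standard argument behind Keisler's extension characterization of weak compactness. Let $s$ be a tree order on $\nu$ of height $\nu$, with no cofinal branch, such that the set $N_\xi$ of nodes of height $\xi$ has size less than $\nu$ for each $\xi<\nu$. The order $\dot s^M$ agrees with $s$ on $\nu$.

The sets $N_\xi$ and $N_{\le\xi}=\bigcup_{\eta\le\xi}N_\eta$ are bounded in $\nu$. So $M$ satisfies that each node outside $N_{\le\xi}$ has a predecessor in $N_\xi$. If $\dot\nu^M>\nu$, the predecessors of the node $\nu$ would therefore give a cofinal branch of $s$. Hence $\dot\nu^M=\nu$ and $\dot s^M=s$. The rest of the proof is unchanged. ∎

**The hypotheses are sharp.** No torsion-free group $G$ of size $\nu$ has $r_p(G)=\nu$ if $\nu$ is an uncountable strong limit cardinal of cofinality $\omega$ (Grossberg–Shelah [6]), or if $\nu$ is weakly compact (Sageev–Shelah [10]). So in $L$ the theorem covers exactly the uncountable cardinals for which its conclusion holds.

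**Remark on the induction in [12].** There is a further reason to avoid that induction. For $\nu_p=\nu$, its conditions, as stated in the arXiv version, cannot all hold at stage $\omega$. We use its notation, omitting the index $p$.

By (v)(a) and (v)(e), the sum $f=\sum_{n\ge1}f^\omega_{\mu_n}$ is a homomorphism on $G_\omega=\bigcup_mG_m$. Its restriction to $G_m$ is a sum of $m-1$ distinct basis vectors of $L^m$. By (iii), write $f=l+k$ with $l\in L^\omega$ and $k\in K^\omega$. Then $k|G_m\in L^m\cap K^m=0$ for all large $m$. So $f=l$ is a finite combination of basis vectors, which is impossible once $m$ is large. The proof given here is independent of that induction.

## References

1. S. U. Chase, *On group extensions and a problem of J. H. C. Whitehead*, in Topics in Abelian Groups, Scott, Foresman, 1963, 173–193.
2. K. J. Devlin, *Constructibility*, Springer, 1984, Chapter II.
3. P. C. Eklof and M. Huber, *On the p-ranks of Ext(A,G), assuming CH*, in Abelian Group Theory (Oberwolfach, 1981), Lecture Notes in Math. 874, Springer, 1981.
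4. P. C. Eklof and A. H. Mekler, *Almost Free Modules*, revised edition, North-Holland, 2002.
5. L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, 1970.
6. R. Grossberg and S. Shelah, *On the structure of Ext_p(G,ℤ)*, J. Algebra 121 (1989), 117–128.
7. T. Jech, *Set Theory*, third edition, Springer, 2003, Chapters 10, 13 and 17.
8. A. H. Mekler, A. Rosłanowski and S. Shelah, *On the p-rank of Ext*, Israel J. Math. 112 (1999), 327–356.
9. A. W. Miller, *Infinite combinatorics and definability*, Ann. Pure Appl. Logic 41 (1989), 179–203.
10. G. Sageev and S. Shelah, *Weak compactness and the structure of Ext(A,ℤ)*, in Abelian Group Theory (Oberwolfach, 1981), Lecture Notes in Math. 874, Springer, 1981, 87–92.
11. G. Sageev and S. Shelah, *On the structure of Ext(A,ℤ) in ZFC⁺*, J. Symbolic Logic 50 (1985), 302–315.
12. S. Shelah and L. Strüngmann, *A characterization of Ext(G,ℤ) assuming (V=L)*, Fund. Math. 193 (2007), 141–151; arXiv:math/0609638.
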